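\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{cond}{Condition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{Blind Deconvolution by Riemannian Steepest Descent:\\ A Short Convergence Proof via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of the theorem of Huang and Hand that Riemannian steepest descent for blind deconvolution converges linearly, up to noise, from a nearly minimal number of measurements. Their cost function, penalty included, is the restriction of a convex function to the rank-one matrices. The local regularity condition therefore follows from one application of the gradient inequality, at a point where the penalty vanishes. The probabilistic part consists of two elementary lemmas on Gaussian vectors. The algorithm, the step size and the basin of attraction are unchanged. The proof also saves a logarithmic factor in the number of measurements and improves the regularity constant from $1/1500$ to $1/2$.
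\end{abstract}

\section{Introduction}

We consider the recovery of two signals from their circular convolution when each lies in a known subspace. In the Fourier domain, the data are
\begin{equation}\label{e:model}
y = Bh_\sharp \odot \overline{Cm_\sharp} + e \in \CC^L,
\end{equation}
where $B\in\CC^{L\times K}$ and $C\in\CC^{L\times N}$ are known, $e$ is noise and $\odot$ is the entrywise product. The data depend on the unknown vectors only through the matrix $X_\sharp=h_\sharp m_\sharp^*$, and the goal is to find this matrix.

Ahmed, Recht and Romberg~\cite{ARR14} proved recovery by nuclear norm minimization. Li, Ling, Strohmer and Wei~\cite{LLSW16} proved it for gradient descent on the factors, with a penalty of the kind used for matrix completion in~\cite{KMO10,SL16}. Huang and Hand~\cite{HH18} moved the problem to the quotient manifold of rank-one matrices, where the norms of the factors need no penalty. Their main result,~\cite[Theorem~3.2]{HH18}, is the linear convergence of Riemannian steepest descent from every incoherent point near $X_\sharp$.

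The proof in~\cite{HH18} rests on four conditions: local isometry, robustness, regularity and smoothness. Three of them are taken or derived from the corresponding conditions in~\cite{LLSW16}. For regularity, the gradient is paired with a rescaled error direction, in which the scaling is deliberately biased according to the current error. The loss and the penalty are then estimated separately, the latter by a case analysis, and the estimates are converted back to function values; see~\cite[Lemmas~B.1--B.3]{HH18} and~\cite[Lemmas~5.9 and~5.15--5.18]{LLSW16}. The penalized approach has been extended to other measurement models in~\cite{LS19,Ahm18,HA26}. The leave-one-out analyses in~\cite{MWCC20,CFWY20} do without the coherence penalty, but they concern other iterations and follow the trajectory from a specific starting point.

In this paper, we prove the theorem of~\cite{HH18} without using any lemma from these works. The main observation is that the penalty of~\cite{HH18} is a convex function of the matrix $X=hm^*$. Write $h=h_\sharp+u$ and $m=m_\sharp+v$, and consider the rank-one matrix $V=uv^*$. Then
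\begin{equation}\label{e:key}
X-X_\sharp-V = um_\sharp^*+h_\sharp v^*
\quad\hbox{and}\quad
X-X_\sharp+V = um^*+hv^*.
\end{equation}
The first matrix is tangent to the manifold at $X_\sharp$, and the second is tangent at $X$. Once $V$ is known to be negligible, the first identity gives the local isometry. The second, together with convexity, bounds the cost at $X$ by the cost at $X_\sharp-V$ and the Riemannian gradient. The penalty vanishes at $X_\sharp-V$, so its gradient never has to be estimated.

Several ingredients come from earlier work. The overall scheme, in which a Polyak--{\L}ojasiewicz inequality is proved on a sublevel set that the iterates cannot leave, is that of~\cite{LLSW16,HH18}. Splitting the error into a tangent part and a second-order remainder is standard~\cite{KMO10,SL16,LLSW16}, as are identities such as~\eqref{e:key}. The isometry on the tangent space is known~\cite{ARR14,LLSW16}, and a uniform bound for incoherent rank-one matrices is also part of~\cite{LLSW16}; we give direct proofs of the versions we need. Convexity in the matrix variable was used to analyze factored gradient descent in~\cite{BKS16,PKCS18}, for objectives that are smooth, or smooth and strongly convex, on all low-rank matrices. Our contribution is to apply it to the penalized cost at the point $X_\sharp-V$, and to reduce the rest of the proof to what this step needs. The only results quoted are Gaussian concentration and the subadditivity of matrix cumulants.

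We use the following notation. The rows of $B$ and $C$ are $b_l^*$ and $c_l^*$. We set $\A(X)=\{b_l^*Xc_l\}_{l=1}^L$, so that $\A^*(z)=B^*\diag(z)C$ and~\eqref{e:model} reads $y=\A(X_\sharp)+e$. The norm $\|\cdot\|_2$ is the Euclidean norm of a vector or the spectral norm of a matrix. Euclidean gradients refer to $\inner{U}{V}=\mathrm{Re}\trace(U^*V)$. We write $[t]_+=\max(t,0)$. A standard complex Gaussian vector or matrix has independent entries whose real and imaginary parts are independent $\mathbb{N}(0,\frac12)$ variables.

Section~\ref{s:problem} describes the model and the cost function, Section~\ref{s:main} states the algorithm and the theorem, and Section~\ref{s:concl} concludes. The proof occupies Appendices~\ref{s:det} and~\ref{s:prob}. Appendix~\ref{s:smooth} estimates the smoothness constant.

\section{Problem Statement}\label{s:problem}

The setting is that of~\cite{HH18}. Fix nonzero vectors $h_\sharp\in\CC^K$ and $m_\sharp\in\CC^N$, and let $d_*=\|X_\sharp\|_F$. We assume that
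\begin{itemize}
\item $B$ is deterministic, $B^*B=I_K$, and $\|b_l\|_2^2\le\phi K/L$ for all $l$;
\item $C$ is a standard complex Gaussian matrix; and
\item $e=\sigma d_*L^{-1/2}\zeta$, where $\zeta$ is a standard complex Gaussian vector independent of $C$.
\end{itemize}
The coherence of $h_\sharp$ is $\mu_h=\sqrt L\|Bh_\sharp\|_\infty/\|h_\sharp\|_2\ge1$. Fix $\mu\ge\mu_h$ and $0<\varepsilon\le1/15$. The parameters $d$ and $\rho$ may depend on the data, and satisfy
\begin{equation}\label{e:param}
0.9\,d_*\le d\le1.1\,d_*\quad\hbox{and}\quad\rho\ge d^2+2.5\|e\|_2^2 .
\end{equation}

For a matrix $X\in\CC^{K\times N}$ of any rank, define
\begin{equation}\label{e:Phi}
\Phi(X)=\|\A(X)-y\|_2^2+G(X),\qquad
G(X)=\rho\sum_{l=1}^L\left[\frac{L\|X^*b_l\|_2^2}{8d^2\mu^2}-1\right]_+^2 .
\end{equation}
If $X=hm^*$, then $\|X^*b_l\|_2=|b_l^*h|\,\|m\|_2$. Hence $\Phi(hm^*)$ is exactly the cost function $\tilde f(\pi(h,m))$ of~\cite{HH18}. The function $t\mapsto[t-1]_+^2$ is convex, nondecreasing and $C^1$. Therefore \emph{$\Phi$ is a convex $C^1$ function on $\CC^{K\times N}$}.

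We identify the quotient manifold with the set of rank-one matrices. The neighborhoods of~\cite{HH18} are then the rank-one parts of the closed convex sets
\begin{gather*}
\Omega_\mu=\Big\{X \;\Big|\; \sqrt L\max_l\|X^*b_l\|_2\le4d_*\mu\Big\},\qquad
\Pi_\varepsilon=\{X\mid\|X-X_\sharp\|_F\le\varepsilon d_*\},\\
\Upsilon=\Big\{X \;\Big|\; \Phi(X)\le\tfrac13\varepsilon^2d_*^2+\|e\|_2^2\Big\}.
\end{gather*}
The penalty is related to these sets by
\begin{equation}\label{e:pen}
G=0\hbox{ on }\Omega_{\mu/2},\qquad\hbox{and}\qquad\Upsilon\subset\Omega_\mu .
\end{equation}
The first claim holds because $4d_*^2\le8d^2$. For the second, if $X\notin\Omega_\mu$, then one of the fractions in~\eqref{e:Phi} exceeds $2d_*^2/d^2\ge1.65$. This gives $\Phi(X)\ge0.4\rho\ge0.4d^2+\|e\|_2^2$, so $X\notin\Upsilon$.

\section{Optimization Algorithm and Theoretical Results}\label{s:main}

\subsection{Riemannian Steepest Descent}

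Let $X=hm^*\neq0$ and $W=\nabla\Phi(X)$. For pairs $\eta=(\eta_h,\eta_m)\in\CC^K\times\CC^N$, the metric of~\cite{HH18} is
\[
g(\eta,\eta')=\|m\|_2^2\inner{\eta_h}{\eta_h'}+\|h\|_2^2\inner{\eta_m}{\eta_m'} .
\]
The tangent space is represented by the horizontal space
$\mathcal H=\{\eta\mid h^*\eta_h/\|h\|_2^2=\eta_m^*m/\|m\|_2^2\}$. The pair
\begin{equation}\label{e:grad}
\xi=\left(\frac{Wm}{\|m\|_2^2},\frac{W^*h}{\|h\|_2^2}\right)
\quad\hbox{satisfies}\quad
g(\xi,\eta)=\inner{W}{\eta_hm^*+h\eta_m^*}\hbox{ for every pair }\eta,
\end{equation}
and lies in $\mathcal H$, so it is the Riemannian gradient. Its norm $\|\xi\|_g$ does not depend on how $X$ is factored.

Algorithm~\ref{a:rsd} is~\cite[Algorithm~2]{HH18}, because $Wm$ and $W^*h$ are the Euclidean gradients of $\Phi(hm^*)$ in $h$ and $m$. The rescaling has no effect on the matrices $X_k=h_km_k^*$.

\begin{algorithm}
\caption{The Riemannian steepest descent method of~\cite{HH18}}\label{a:rsd}
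\begin{algorithmic}[1]
\FOR{$k=0,1,2,\ldots$}
\STATE Rescale $h_k$ and $m_k$ to equal norms, keeping $X_k=h_km_k^*$ fixed;
\STATE Set $(h_{k+1},m_{k+1})=(h_k,m_k)-\alpha\xi_k$, where $\xi_k$ is the gradient~\eqref{e:grad} at $(h_k,m_k)$;
\ENDFOR
\end{algorithmic}
\end{algorithm}

The step size is specified as in~\cite[Condition~A.4]{HH18}. For $\eta\in\mathcal H$, put $\hat f(\eta)=\Phi((h+\eta_h)(m+\eta_m)^*)$, and let $\grad\hat f$ be the gradient on the Euclidean space $(\mathcal H,g)$. In particular, $\grad\hat f(0)=\xi$. We call $a_L>0$ a \emph{smoothness constant} if
\begin{equation}\label{e:smooth}
\|\grad\hat f(t\eta)-\grad\hat f(0)\|_g\le a_Lt\|\eta\|_g,\qquad0\le t\le1,
\end{equation}
for all $(h,m)$ and $\eta\in\mathcal H$ such that $(h+t\eta_h)(m+t\eta_m)^*\in\Upsilon\cap\Pi_\varepsilon$ for all $t\in[0,1]$.

\subsection{Convergence Analysis}

\begin{theo}\label{t:main}
There is an absolute constant $c$ with the following property. Let $\gamma\ge1$ and $L\ge2$, and suppose that
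\begin{equation}\label{e:L}
L\ge c\,\gamma\left(\phi+\mu^2+\frac{\sigma^2}{\varepsilon^2}\right)\max(K,N)\log L .
\end{equation}
Then the following statements hold with probability at least $1-4L^{-\gamma}$. First,
\begin{equation}\label{e:noise}
\|\A^*(e)\|_2\le4\sigma d_*\sqrt{\frac{5(K+N)+\gamma\log L}{L}} .
\end{equation}
Second, for all $d$ and $\rho$ satisfying~\eqref{e:param}, every smoothness constant $a_L$, every $0<\alpha<1/(2a_L)$ and every rank-one $X_0\in\Omega_{\mu/2}\cap\Pi_{2\varepsilon/5}$, the iterates of Algorithm~\ref{a:rsd} are well defined and satisfy
\begin{equation}\label{e:conv}
\|X_k-X_\sharp\|_F\le\frac85\left[1-\frac\alpha4\right]_+^{k/2}\|X_0-X_\sharp\|_F+14\|\A^*(e)\|_2
\quad\hbox{for all }k\ge0 .
\end{equation}
\end{theo}

The event in the theorem does not depend on $X_0$, $d$ or $\rho$. These may therefore be computed from the data, for instance by the spectral method of~\cite{LLSW16}. As in~\cite[Theorem~3.2]{HH18}, the location of $X_0$ is a hypothesis. Lemma~\ref{l:aL}, which is not used in the proof, gives an explicit smoothness constant. It also shows that $\alpha<1/6$, so the positive part in~\eqref{e:conv} can be dropped.

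\begin{rema}
Theorem~\ref{t:main} contains~\cite[Theorem~3.2]{HH18}.
\begin{enumerate}
\item The hypothesis there is $L\ge C_\gamma(\mu^2+\sigma^2)\max(K,N)\log^2(L)/\varepsilon^2$. With $C_\gamma=c(1+\phi)\gamma$, it implies~\eqref{e:L}.
\item The probability there is $1-4L^{-\gamma}-\frac1\gamma\exp(-(K+N))$, which is smaller than ours.
\item Since $\frac85\cdot\frac25<\frac23$, inequality~\eqref{e:conv} implies the bound
\[
\|X_k-X_\sharp\|_F\le\frac23\left(1-\frac{\alpha a_0}{2}\right)^{k/2}\varepsilon d_*+50\|\A^*(e)\|_2
\]
stated there with $a_0=1/1500$. It even gives $a_0=1/2$.
\item The right-hand side of~\eqref{e:noise} is at most $14\sigma d_*\sqrt{(\gamma+1)\max(K,N)\log(L)/L}$. This is the first term of the maximum in the noise bound there, with $\psi=14$.
\end{enumerate}
\end{rema}

\section{Conclusion}\label{s:concl}

In this paper, we derived the convergence theorem of~\cite{HH18} from the convexity of the cost in the matrix variable and from the identities~\eqref{e:key}. The argument needs only three properties of the measurements: a near isometry on one fixed subspace, an upper bound on one fixed family of rank-one matrices, and a bound on the noise. The convergence proof uses the penalty only through its convexity, its nonnegativity, its continuous differentiability and~\eqref{e:pen}, so it applies to any other penalty with these properties.

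\appendix

\section{Three Conditions and the Proof of Theorem~\ref{t:main}}\label{s:det}

Dividing $X$, $y$, $e$ and $d$ by $d_*$, and $\rho$ by $d_*^2$, changes neither $a_L$ nor the form of the iteration. In all appendices, we therefore assume $d_*=\|h_\sharp\|_2=\|m_\sharp\|_2=1$. We write
\[
\nu=\|\A^*(e)\|_2,\qquad F=\Phi-\|e\|_2^2,\qquad Z=X-X_\sharp,\qquad\Delta=\|Z\|_F .
\]
With this notation, $\Upsilon=\{F\le\varepsilon^2/3\}$ and
\begin{equation}\label{e:F}
F(X)=\|\A(Z)\|_2^2-2\inner{\A^*(e)}{Z}+G(X).
\end{equation}
Define the subspace $T$ and the convex body $S$ by
\[
T=\{um_\sharp^*+h_\sharp v^*\mid u\in\CC^K,\ v\in\CC^N\},\qquad
S=\{u\in\CC^K\mid\|u\|_2\le\tfrac1{15},\ \sqrt L\|Bu\|_\infty\le5\mu\}.
\]

\begin{cond}[Tangent isometry]\label{c:T}
$0.99\|U\|_F\le\|\A(U)\|_2\le1.01\|U\|_F$ for all $U\in T$.
\end{cond}

\begin{cond}[Remainder bound]\label{c:S}
$\|\A(uv^*)\|_2\le0.14\|v\|_2$ for all $u\in S$ and $v\in\CC^N$.
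\end{cond}

\begin{cond}[Small noise]\label{c:e}
$\nu\le\varepsilon/25$.
\end{cond}

Appendix~\ref{s:prob} shows that these conditions and~\eqref{e:noise} hold with probability at least $1-4L^{-\gamma}$. The present appendix assumes the three conditions and is deterministic.

\begin{lemm}[Decomposition]\label{l:dec}
Every rank-one $X\in\Omega_\mu\cap\Pi_\varepsilon$ can be written as $X=hm^*$ with $h=h_\sharp+u$ and $m=m_\sharp+v$, where $u\in S$, $v\perp m_\sharp$ and $\|v\|_2\le1/14$. Moreover, with $V=uv^*$,
\[
\Delta^2=\|u\|_2^2+\|h\|_2^2\|v\|_2^2,\qquad\|V\|_F\le\Delta/28,\qquad\|\A(V)\|_2\le0.15\Delta .
\]
\end{lemm}

\begin{proof}
Take $h=Xm_\sharp$. Then $u=Zm_\sharp$, so $\|u\|_2\le\Delta\le1/15$ and $\|h\|_2\ge14/15$. Also $|b_l^*h|\le\|X^*b_l\|_2\le4\mu/\sqrt L$ and $|b_l^*h_\sharp|\le\mu/\sqrt L$, so $u\in S$.

The vector $h$ spans the range of $X$. Hence $X=hm^*$ for some $m$, and $m^*m_\sharp=1$, which means $v\perp m_\sharp$. The two terms of $Z=um_\sharp^*+hv^*$ are therefore orthogonal. This gives the formula for $\Delta^2$, and consequently
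\[
\|v\|_2\le\tfrac{15}{14}\Delta\le\tfrac1{14},\qquad
\|u\|_2\|v\|_2\le\frac{\Delta^2}{2\|h\|_2}\le\frac{\Delta}{28}.
\]
Finally, Condition~\ref{c:S} gives $\|\A(V)\|_2\le0.14\cdot\frac{15}{14}\Delta=0.15\Delta$.
\end{proof}

Each identity in~\eqref{e:key} now yields one inequality.

\begin{lemm}[Growth and regularity]\label{l:main}
For every rank-one $X\in\Omega_\mu\cap\Pi_\varepsilon$, with Riemannian gradient $\xi$,
\begin{gather}
\tfrac35\Delta^2-50\nu^2\le F(X)-G(X)\le\tfrac32\Delta^2+50\nu^2,\label{e:growth}\\
\|\xi\|_g^2\ge\tfrac12\left(F(X)-52\nu^2\right).\label{e:PL}
\end{gather}
\end{lemm}

\begin{proof}
We use the factorization of Lemma~\ref{l:dec}.

\eqref{e:growth}: The matrix $U=Z-V$ belongs to $T$ by~\eqref{e:key}. Condition~\ref{c:T} and the triangle inequality give
\[
\big|\|\A(Z)\|_2-\Delta\big|\le\|\A(V)\|_2+0.01\|U\|_F+\|V\|_F
\le\left(0.15+0.01\cdot\tfrac{29}{28}+\tfrac1{28}\right)\Delta\le\tfrac15\Delta .
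\]
Thus $\frac{16}{25}\Delta^2\le\|\A(Z)\|_2^2\le\frac{36}{25}\Delta^2$. Since $Z$ has rank at most two,
\[
2\left|\inner{\A^*(e)}{Z}\right|\le2\sqrt2\,\nu\Delta\le\tfrac1{25}\Delta^2+50\nu^2 .
\]
Now~\eqref{e:growth} follows from~\eqref{e:F}.

\eqref{e:PL}: Let $Y=X_\sharp-V$. We have $\sqrt L\|Y^*b_l\|_2\le\mu+5\mu/14\le2\mu$ for all $l$, so $G(Y)=0$ by~\eqref{e:pen}. Hence, by~\eqref{e:F},
\[
F(Y)=\|\A(V)\|_2^2+2\inner{\A^*(e)}{V}\le0.15^2\Delta^2+2\nu\cdot\frac{\Delta}{28}\le0.03\Delta^2+\nu^2 .
\]
By~\eqref{e:key}, $X-Y=um^*+hv^*$. The convexity of $\Phi$ and~\eqref{e:grad} give
\[
F(X)-F(Y)\le\inner{\nabla\Phi(X)}{X-Y}=g(\xi,(u,v))\le\|\xi\|_g^2+\tfrac14\|(u,v)\|_g^2 .
\]
Since $\|m\|_2^2=1+\|v\|_2^2$, we have $\|(u,v)\|_g^2=\Delta^2+\|V\|_F^2\le1.04\Delta^2$. Adding the two displays, and using~\eqref{e:growth} with $G\ge0$, we obtain
\[
F(X)\le\|\xi\|_g^2+0.3\Delta^2+\nu^2\le\|\xi\|_g^2+\tfrac12F(X)+26\nu^2 .\qedhere
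\]
\end{proof}

Let $\mathcal D$ be the set of rank-one matrices $X\in\Pi_\varepsilon$ with $F(X)<\varepsilon^2/3$. By~\eqref{e:pen}, Lemma~\ref{l:main} applies on $\mathcal D$. For $X\in\mathcal D$, inequality~\eqref{e:growth} and Condition~\ref{c:e} give $\frac35\Delta^2<(\frac13+\frac2{25})\varepsilon^2$, so $\Delta<\varepsilon$. Thus $\mathcal D$ lies in the interior of $\Upsilon\cap\Pi_\varepsilon$.

\begin{lemm}[Descent]\label{l:desc}
If $X_k\in\mathcal D$ and $0<\alpha<1/(2a_L)$, then $X_{k+1}\in\mathcal D$ and
\[
F(X_{k+1})\le F(X_k)-\tfrac\alpha2\|\xi_k\|_g^2 .
\]
\end{lemm}

\begin{proof}
Write $\xi_k=(\xi_h,\xi_m)$ and $X(t)=(h_k-t\xi_h)(m_k-t\xi_m)^*$. Let $t_*$ be the largest number in $[0,\alpha]$ such that $X(t)\in\Upsilon\cap\Pi_\varepsilon$ for all $t\in[0,t_*]$. Applying~\eqref{e:smooth} with $\eta=-t_*\xi_k$ gives, for $0\le t\le t_*$,
\[
\frac{d}{dt}F(X(t))=-g\big(\grad\hat f(-t\xi_k),\xi_k\big)\le-(1-a_Lt)\|\xi_k\|_g^2\le-\tfrac12\|\xi_k\|_g^2 .
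\]
Hence $F(X(t_*))\le F(X_k)-\frac{t_*}2\|\xi_k\|_g^2<\varepsilon^2/3$. Since $0\notin\Pi_\varepsilon$, the matrix $X(t_*)$ has rank one. It therefore belongs to $\mathcal D$, and so to the interior of $\Upsilon\cap\Pi_\varepsilon$. By the maximality of $t_*$, this forces $t_*=\alpha$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:main}}]
Let $\Delta_k=\|X_k-X_\sharp\|_F$ and $E_k=F(X_k)-52\nu^2$. By~\eqref{e:pen}, $G(X_0)=0$. Then~\eqref{e:growth} and Condition~\ref{c:e} give
\[
F(X_0)\le\tfrac32\Delta_0^2+50\nu^2\le\tfrac6{25}\varepsilon^2+\tfrac2{25}\varepsilon^2<\tfrac13\varepsilon^2 .
\]
Thus $X_0\in\mathcal D$ and $[E_0]_+\le\frac32\Delta_0^2$. By Lemma~\ref{l:desc} and~\eqref{e:PL}, all iterates lie in $\mathcal D$ and $E_{k+1}\le E_k-\frac\alpha4[E_k]_+$. Hence $[E_{k+1}]_+\le[1-\frac\alpha4]_+[E_k]_+$. Using~\eqref{e:growth} once more, we get
\[
\Delta_k^2\le\tfrac53\left(E_k+102\nu^2\right)\le\tfrac52\left[1-\tfrac\alpha4\right]_+^k\Delta_0^2+170\nu^2 .
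\]
Taking square roots proves~\eqref{e:conv}. The bound~\eqref{e:noise} and the probability are established in Appendix~\ref{s:prob}.
\end{proof}

\section{Proofs of Conditions~\ref{c:T}, \ref{c:S} and~\ref{c:e}}\label{s:prob}

We quote two general results.
\begin{itemize}
\item \emph{Subadditivity of matrix cumulants}~\cite[Lemma~3.4]{Tro12}. If $H_1,\ldots,H_L$ are independent random Hermitian matrices and the expectations exist, then
\begin{equation}\label{e:tropp}
\E\trace\exp\Big(\sum_lH_l\Big)\le\trace\exp\Big(\sum_l\log\E\exp(H_l)\Big).
\end{equation}
\item \emph{Gaussian concentration}~\cite[Theorem~5.6]{BLM13}. An $r$-Lipschitz function of a standard complex Gaussian vector $z$ exceeds its mean by more than $\tau r$ with probability at most $\exp(-\tau^2)$. In particular, since $\E\|Mz\|_2\le\|M\|_F$ for a fixed matrix $M$,
\begin{equation}\label{e:gauss}
\PP\big(\|Mz\|_2>\|M\|_F+\tau\|M\|_2\big)\le\exp(-\tau^2).
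\end{equation}
\end{itemize}
Each of the next two lemmas is used twice. The first is a form of the matrix Bernstein inequality.

\begin{lemm}\label{l:cov}
Let $a_1,\ldots,a_L\in\CC^n$ be independent, each a complex-linear image of a standard complex Gaussian vector. Suppose that $\sum_l\E a_la_l^*=I$ and $\E\|a_l\|_2^2\le R$ for all $l$. Then, for $0<\delta\le1$,
\[
\PP\Big(\Big\|\sum_la_la_l^*-I\Big\|_2\ge\delta\Big)\le2n\exp\left(-\frac{\delta^2}{8R}\right).
\]
\end{lemm}

\begin{proof}
Let $a$ be one of the vectors and let $\Sigma=\E aa^*$. For fixed $x$, the variable $|x^*a|^2$ is exponential with mean $x^*\Sigma x$, so its $L^p$ norm is $(p!)^{1/p}x^*\Sigma x$ for integers $p\ge1$. Summing over a basis shows that $\|a\|_2^2$ has $L^p$ norm at most $(p!)^{1/p}R$. By H\"older's inequality,
\[
x^*\,\E(aa^*)^p\,x=\E\big(\|a\|_2^{2(p-1)}|x^*a|^2\big)\le p!\,R^{p-1}x^*\Sigma x .
\]
For $|\theta|\le1/(2R)$, we sum the exponential series and use $\log Q\preceq Q-I$ to get
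\[
\log\E\exp(\theta aa^*)\preceq\Big(\theta+\sum_{p\ge2}|\theta|^pR^{p-1}\Big)\Sigma\preceq(\theta+2\theta^2R)\Sigma .
\]
With $H=\sum_la_la_l^*-I$, inequality~\eqref{e:tropp} now gives $\E\trace\exp(\theta H)\le n\exp(2\theta^2R)$. If $\|H\|_2\ge\delta$ and $\theta>0$, then $\trace\exp(\theta H)+\trace\exp(-\theta H)\ge\exp(\theta\delta)$. Markov's inequality with $\theta=\delta/(4R)$ finishes the proof.
\end{proof}

The second lemma is the classical net argument. The net is taken in the norm whose unit ball is the index set, so its size does not depend on the shape of that set. From now on,
\[
\tau=\sqrt{5(K+N)+\gamma\log L}\ge3 .
\]

\begin{lemm}\label{l:net}
Let $\mathcal B$ be the closed unit ball of a norm on $\CC^K$. Let $u\mapsto M(u)$ be a fixed real-linear map into matrices with $L$ columns, such that $\|M(u)\|_F\le r_1$ and $\|M(u)\|_2\le r_2$ on $\mathcal B$. Then, with probability at least $1-L^{-\gamma}$,
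\[
s:=\sup_{u\in\mathcal B}\|M(u)C\|_2\le2(r_1+\tau r_2).
\]
\end{lemm}

\begin{proof}
Choose a maximal $\frac14$-separated subset of $\mathcal B$, in the norm of $\mathcal B$. It is a $\frac14$-net. The balls of radius $\frac18$ around its points have disjoint interiors and lie in $\frac98\mathcal B$, so it has at most $9^{2K}$ points. Likewise, the Euclidean unit ball of $\CC^N$ contains a $\frac14$-net with at most $9^{2N}$ points.

For net points $u'$ and $v'$, the vector $Cv'$ is $\|v'\|_2$ times a standard complex Gaussian vector. By~\eqref{e:gauss}, $\|M(u')Cv'\|_2\le r_1+\tau r_2$ for all such pairs, except with probability at most $81^{K+N}\exp(-\tau^2)\le L^{-\gamma}$. For arbitrary $u$ and $v$ in the two balls, choose the nearest net points and write
\[
M(u)Cv=M(u')Cv'+M(u-u')Cv+M(u')C(v-v').
\]
This shows that $s\le r_1+\tau r_2+s/4+s/4$.
\end{proof}

We take $c=3\cdot10^7$ in~\eqref{e:L}, with no attempt at optimization. Then $L\ge2(K+N)$ and $\tau^2\le11\gamma\max(K,N)\log L$. Consequently,
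\begin{equation}\label{e:small}
R:=\frac{\phi K+\mu^2N}{L}\le\frac1{c\gamma\log L},\qquad
\frac{5\mu\tau}{\sqrt L}\le\frac1{300},\qquad
\frac{4\sigma\tau}{\sqrt L}\le\frac{\varepsilon}{25}.
\end{equation}
With this $R$, $\delta=0.01$ and $n\le K+N$, the probability in Lemma~\ref{l:cov} is at most $L^{-\gamma}$.

\begin{proof}[\textbf{Proof of Condition~\ref{c:T}}]
Let $a_l$ be the orthogonal projection of $b_lc_l^*$ onto the complex subspace $T$, that is,
\[
a_l=b_lc_l^*m_\sharp m_\sharp^*+h_\sharp h_\sharp^*b_lc_l^*(I-m_\sharp m_\sharp^*).
\]
We regard $a_l$ as a vector of $T$, which has dimension less than $K+N$. It is a linear function of the $l$th row of $C$, and
$\E\|a_l\|_F^2\le\|b_l\|_2^2+N|b_l^*h_\sharp|^2\le R$. For $U\in T$, we have
\[
\sum_l|\trace(a_l^*U)|^2=\|\A(U)\|_2^2,\qquad
\E\|\A(U)\|_2^2=\sum_l\|U^*b_l\|_2^2=\|U\|_F^2 .
\]
Thus Lemma~\ref{l:cov} applies. Except with probability $L^{-\gamma}$, it gives $\big|\|\A(U)\|_2^2-\|U\|_F^2\big|\le0.01\|U\|_F^2$ on $T$.
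\end{proof}

\begin{proof}[\textbf{Proof of Condition~\ref{c:S}}]
We have $\|\A(uv^*)\|_2=\|\diag(Bu)Cv\|_2$. Apply Lemma~\ref{l:net} with $\mathcal B=S$, $M(u)=\diag(Bu)$, $r_1=1/15$ and $r_2=5\mu/\sqrt L$. By~\eqref{e:small}, $s\le2(\frac1{15}+\frac1{300})=0.14$, except with probability $L^{-\gamma}$.
\end{proof}

\begin{proof}[\textbf{Proof of~\eqref{e:noise} and Condition~\ref{c:e}}]
Lemma~\ref{l:cov} with $a_l=\zeta_lb_l$ shows that, except with probability $L^{-\gamma}$,
\[
\|B^*\diag(e)\|_2^2=\frac{\sigma^2}{L}\Big\|\sum_l|\zeta_l|^2b_lb_l^*\Big\|_2\le\frac{2\sigma^2}{L}.
\]
Condition on such an $e$. Apply Lemma~\ref{l:net} to the Euclidean unit ball and the row vector $M(u)=u^*B^*\diag(e)$, with $r_1=r_2=\sigma\sqrt{2/L}$. Here $s=\nu$. Except with a further probability $L^{-\gamma}$,
\[
\nu\le2(1+\tau)\sigma\sqrt{2/L}\le4\sigma\tau/\sqrt L .
\]
This is~\eqref{e:noise}, and Condition~\ref{c:e} follows from~\eqref{e:small}.
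\end{proof}

The four exceptional probabilities add up to $4L^{-\gamma}$, which completes the proof of Theorem~\ref{t:main}.

\section{The Smoothness Constant}\label{s:smooth}

Theorem~\ref{t:main} holds for every smoothness constant. For completeness, we show that one exists and estimate its size.

\begin{lemm}\label{l:aL}
Let $\Lambda=2\max_l\|c_l\|_2^2+4\rho L/(d^2\mu^2)$. Under Conditions~\ref{c:T} and~\ref{c:e}, the number $5\Lambda+1$ is a smoothness constant, and every smoothness constant is at least $3$.
\end{lemm}

\begin{proof}
We first show that $\nabla\Phi$ is $\Lambda$-Lipschitz on $\Omega_\mu$. The map $X\mapsto(X^*b_l)_{l=1}^L$ is an isometry, so $\|\A(X)\|_2\le\max_l\|c_l\|_2\|X\|_F$. This accounts for the first term of $\Lambda$. The function $[\|z\|_2^2-1]_+^2$ has gradient $4[\|z\|_2^2-1]_+z$, which is $30$-Lipschitz on the ball $\|z\|_2^2\le2.5$. On $\Omega_\mu$, all fractions in~\eqref{e:Phi} are at most $2.5$. Hence $\nabla G$ is Lipschitz there with constant $30\rho L/(8d^2\mu^2)$, which accounts for the second term.

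Let $X(t)=(h+t\eta_h)(m+t\eta_m)^*$ lie in $\Upsilon\cap\Pi_\varepsilon\subset\Omega_\mu$ for $t\in[0,1]$, and let $W(t)=\nabla\Phi(X(t))$. Since $\nabla\Phi(X_\sharp)=-2\A^*(e)$, we have $\|W(t)\|_2\le\Lambda/15+2\nu$. The matrix $Q=\eta_h\eta_m^*=2(X(0)-2X(\frac12)+X(1))$ satisfies $\|Q\|_F\le8\varepsilon\le\frac8{15}$. Also, $\|h\|_2\|m\|_2\ge\frac{14}{15}$ gives $\|Q\|_F\le\frac{15}{28}\|\eta\|_g^2$. Multiplying these bounds yields $\|Q\|_F^2\le\frac27\|\eta\|_g^2$. Therefore
\[
\|X(t)-X(0)\|_F\le\big(\sqrt2+\sqrt{2/7}\big)t\|\eta\|_g\le2t\|\eta\|_g,\qquad
\frac{\|\eta_h\|_2}{\|h\|_2}+\frac{\|\eta_m\|_2}{\|m\|_2}\le2\|\eta\|_g .
\]
Now $\grad\hat f(t\eta)$ is the $g$-orthogonal projection onto $\mathcal H$ of
\[
\left(\frac{W(t)(m+t\eta_m)}{\|m\|_2^2},\ \frac{W(t)^*(h+t\eta_h)}{\|h\|_2^2}\right).
\]
So the left-hand side of~\eqref{e:smooth} is at most
\[
2\|W(t)-W(0)\|_2+2t\|W(t)\|_2\|\eta\|_g\le\left(4\Lambda+\tfrac2{15}\Lambda+4\nu\right)t\|\eta\|_g\le(5\Lambda+1)t\|\eta\|_g .
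\]

For the lower bound, take $(h,m)=(h_\sharp,m_\sharp)$ and $\eta=s(h_\sharp,m_\sharp)\in\mathcal H$ with $s>0$ small. Then $X(t)=(1+st)^2X_\sharp$ stays in $\Upsilon\cap\Pi_\varepsilon\cap\Omega_{\mu/2}$. By~\eqref{e:F}, the second derivative of $F(X(t))$ at $t=0$ is
\[
8s^2\|\A(X_\sharp)\|_2^2-4s^2\inner{\A^*(e)}{X_\sharp}\ge6s^2=3\|\eta\|_g^2 .
\]
By~\eqref{e:smooth}, it is at most $a_L\|\eta\|_g^2$.
\end{proof}

Suppose that $\rho$ is of order $(1+\sigma^2)d_*^2$ and $\mu^2$ is of order $L/((K+N)\log^2L)$. By~\eqref{e:gauss}, $\max_l\|c_l\|_2^2=O(N+\log L)$ with high probability. Lemma~\ref{l:aL} then gives $a_L=O((1+\sigma^2)(K+N)\log^2L)$, which is the estimate stated after~\cite[Theorem~3.2]{HH18}.

\end{document}
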